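\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of global well-posedness and scattering for the radial mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a direct proof of the theorem of Miao, Xu and Zhao that radial $L^2_x(\R^d)$ solutions of $iu_t+\Delta u=\pm(|x|^{-2}*|u|^2)u$, $d\geq3$, are global and scatter, the mass being below that of the ground state in the focusing case. The proof rests on one functional, a finite-difference version of the virial quantity, which is bounded in terms of the mass and increases along the flow. It uses no concentration compactness and yields a polynomial spacetime bound.

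\vskip0.4cm
\noindent{\bf R\'esum\'e:} Nous donnons une preuve directe du th\'eor\`eme de diffusion de Miao, Xu et Zhao pour l'\'equation de Hartree $L^2$-critique \`a donn\'ees radiales. Elle repose sur une fonctionnelle de viriel aux diff\'erences finies, born\'ee et croissante, et fournit une borne espace-temps polynomiale.

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{har}
\left\{\begin{aligned}
iu_t+\Delta u&=F(u):=\mu(|x|^{-2}*|u|^2)u,\qquad (t,x)\in\R\times\R^d,\\
u(t_0)&=u_0\in L^2(\R^d),
\end{aligned}\right.
\end{equation}
in dimension $d\geq3$. The equation is defocusing for $\mu=+1$ and focusing for $\mu=-1$. It is called mass-critical because its scaling preserves the mass $M(u):=\|u\|_{L^2_x}^2$. For a time interval $I$ we put $S(I):=L_t^6L_x^{6d/(3d-2)}(I\times\R^d)$.

\begin{definition}
A solution with lifespan $I$ is a function that belongs to $C(I';L^2)\cap S(I')$ for each compact interval $I'\subset I$ and satisfies \eqref{har} in Duhamel form. It has maximal lifespan if it has no proper extension, and it is global if $I=\R$. It blows up forward (backward) in time if its $S$ norm over $[t_0,\sup I)$ (over $(\inf I,t_0]$) is infinite for some $t_0\in I$.
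\end{definition}

The local theory comes from the contraction argument of Cazenave and Weissler \cite{CW}; see \cite{MXZ1} for the Hartree nonlinearity.

\begin{theorem}[Local well-posedness]\label{lwp}
Each $u_0\in L^2(\R^d)$ determines a unique maximal-lifespan solution $u$ of \eqref{har}. Its lifespan $I$ is open, and the following hold.
\begin{enumerate}
\item The mass is conserved, and $u$ is radial if $u_0$ is.
\item If $u$ does not blow up forward in time, then $\sup I=+\infty$ and $u$ scatters: $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to+\infty$. The same holds backward in time.
\item Let $u^{(n)}$ be maximal-lifespan solutions with $u^{(n)}(t_0)\to u_0$ in $L^2$, and let $I'\subset I$ be a compact interval. Then $u^{(n)}$ is defined on $I'$ for large $n$, and $u^{(n)}\to u$ in $C(I';L^2)$.
\end{enumerate}
\end{theorem}

Let $Q$ be the ground state, a positive radial solution of
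\[
\Delta Q+(|x|^{-2}*|Q|^2)Q=Q
\]
that optimizes the Gagliardo--Nirenberg inequality \eqref{gn} below. Its mass depends only on $d$. Our aim is to give a short proof of the following result.

\begin{theorem}\label{main}
Let $d\geq3$ and let $u$ be a maximal-lifespan radial solution of \eqref{har} with mass $M$. If $\mu=-1$, assume $M<M(Q)$. Then $u$ is global, blows up in neither time direction, and scatters in both. More precisely, set
\begin{equation}\label{delta}
\delta:=1\quad\text{if }\mu=+1,\qquad \delta:=1-\frac{M}{M(Q)}\quad\text{if }\mu=-1.
\end{equation}
Then
\begin{equation}\label{bound}
\|u\|_{S(\R)}^6\leq M^2\int_\R\|u(t)\|_{L_x^{2d/(d-2)}}^2\,dt\leq C_d\,\frac{M^3}{\delta}\Big(1+\frac M\delta\Big)^3 .
\end{equation}
\end{theorem}

The solution $e^{it}Q$ shows that the mass condition cannot be relaxed.

Apart from the explicit bound \eqref{bound}, which appears to be new, Theorem \ref{main} is due to C. Miao, G. Xu and L. Zhao \cite{MXZ}. They follow the method developed for the nonlinear Schr\"odinger equation by R. Killip, T. Tao and M. Visan \cite{KTV} and R. Killip, M. Visan and X. Zhang \cite{KVZ}. A profile decomposition produces a minimal blowup solution, which is reduced to three scenarios. In each scenario the solution is shown to be smooth, by means of bilinear, weighted and radial Strichartz estimates and an in/out decomposition, and is then excluded. Recently Z. Ma, C. Miao, M. Rosenzweig and J. Zheng \cite{MMRZ} removed the radial assumption. They also start from a minimal blowup solution, and they adapt the long-time Strichartz and interaction Morawetz estimates of B. Dodson \cite{D1,D2}. For other equations, proofs without concentration compactness were found by B. Dodson and J. Murphy \cite{DM} (the focusing cubic equation in $\R^3$ with radial $H^1$ data) and by J. Wang \cite{Wang} (the defocusing cubic equation in $\R^2$ with $L^2$ data, through a bootstrap involving a modified energy and bilinear virial estimates).

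The proof below is a single a priori estimate. Beyond the local theory and the inequality \eqref{gn} that identifies the threshold, it needs only Plancherel's theorem and the inequalities of H\"older, Young, Hardy and Sobolev. It involves no minimal solution, frequency decomposition or bootstrap.

The difficulty with the virial quantity $\im\int\bar u\,x\cdot\nabla u\,dx$ is that the mass does not control it. A cutoff in space or frequency repairs this, but it selects a length scale, which must then be matched to the unknown scale of the solution. We instead replace $x\cdot\nabla$ by a difference quotient along dilations. This operation commutes with the scaling.

\begin{definition}[Finite-difference virial functional]\label{defA}
For $f\in L^2(\R^d)$ and $h\in\R$, let
\[
f_h(x):=e^{\frac{d-2}2h}f(e^hx),\qquad J_h(f):=e^h\im\int_{\R^d}f_h\,\bar f\,dx .
\]
For $0<\eps\leq1$, let $\kappa_\eps(h):=\frac2\eps\big(1-|h/\eps|^{1/3}\big)_+$, an even probability density on $[-\eps,\eps]$, and define
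\[
\A_\eps(f):=\lim_{\eta\downarrow0}\,2\int_\eta^\eps\frac{J_h(f)}{\sinh h}\,\kappa_\eps(h)\,dh .
\]
\end{definition}

For a Schwartz function $f$, the quotient $J_h(f)/\sinh h$ tends to the virial quantity as $h\to0$. Theorem \ref{main} follows quickly from the next two statements, in which the implicit constants depend only on $d$.

\begin{proposition}[Boundedness]\label{bdd}
For radial $f\in L^2(\R^d)$ the limit defining $\A_\eps(f)$ exists, and $|\A_\eps(f)|\lesssim\eps^{-1}M(f)$.
\end{proposition}

\begin{theorem}[Monotonicity]\label{mono}
There is a constant $C_0=C_0(d)>0$ with the following property. Let $u\in C([t_1,t_2];H^1)$ be a radial solution of mass $M$, with $M<M(Q)$ if $\mu=-1$. Let $\delta$ be as in \eqref{delta} and $\eps:=(1+C_0M/\delta)^{-3}$. Then
\[
\A_\eps(u(t_2))-\A_\eps(u(t_1))\gtrsim\delta\int_{t_1}^{t_2}\|u(t)\|_{L_x^{2d/(d-2)}}^2\,dt .
\]
\end{theorem}

The functional $\A_\eps$ is the expectation of a bounded function of the generator of dilations. The idea of using such a function as an $L^2$-bounded Morawetz multiplier is taken from A. Soffer \cite{Sof}, who used the hyperbolic tangent for linear equations. B. Liu and A. Soffer \cite{LS} applied it to the asymptotics of radial nonlinear solutions that are bounded in $H^1$. Two further points are needed here. First, the Hartree term can be computed exactly: it gives the potential energy plus one remainder (Lemma \ref{virial}). Second, the positive commutator of the hyperbolic tangent decays exponentially in the dilation frequency, which is too weak for our estimate of that remainder. The cusp of $\kappa_\eps$ is chosen so that the commutator retains a third of a derivative in $\log|x|$. The smoothing in Lemma \ref{tgn} resembles the $I$-method \cite{CKSTT}, with dilations in place of translations. Radial symmetry reduces all the estimates to one dimension, and we do not recover the non-radial theorem of \cite{MMRZ}.

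Section 2 collects the preliminary inequalities. Section 3 contains the virial identity and the proof of Proposition \ref{bdd}. Section 4 studies the kinetic term in that identity. Theorems \ref{mono} and \ref{main} are proved in Section 5.

\section{Preliminaries}

\subsection{Some notation}
The constants in $\lesssim$ and $\gtrsim$, and those denoted by $C$ or $c_d$, depend only on $d$. We put $a:=\frac{d-2}2$, $2^*:=\frac{2d}{d-2}\in(2,6]$ and $\sigma:=|\mathbb S^{d-1}|$. We write $\langle f,g\rangle:=\int f\bar g$, also for the pairing of $H^{-1}$ with $H^1$. The norm $\|\cdot\|_p$ is taken over $\R^d$ or $\R$, according to the domain of the function. A hat denotes the unitary Fourier transform on $\R$. Finally,
\[
V_f:=|x|^{-2}*|f|^2,\qquad B(\rho_1,\rho_2):=\iint\frac{\rho_1(x)\rho_2(y)}{|x-y|^2}\,dx\,dy,\qquad P(f):=B(|f|^2,|f|^2).
\]
A change of variables shows that the dilations in Definition \ref{defA} satisfy
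\begin{equation}\label{scal}
\|f_h\|_2=e^{-h}\|f\|_2,\qquad V_{f_h}(x)=V_f(e^hx),\qquad P(f_h)=e^{-2h}P(f).
\end{equation}

\subsection{Basic facts in $H^1$}
The only property of $Q$ that we use is the following analogue of Weinstein's inequality. See \cite{MXZ2} and, for general $d$, \cite[Section 4]{AR} and \cite[Section 2.2]{MMRZ}.

\begin{lemma}[Sharp Gagliardo--Nirenberg inequality]
For all $f\in H^1(\R^d)$,
\begin{equation}\label{gn}
P(f)\leq\frac{2M(f)}{M(Q)}\|\nabla f\|_2^2 .
\end{equation}
\end{lemma}

The next lemma is standard. It serves only to justify our computations, and no $H^1$ norm appears in the final estimate.

\begin{lemma}[Persistence of regularity]\label{pers}
If $u$ is a solution with lifespan $I$ and $u(t_0)\in H^1$, then $u\in C(I;H^1)\cap C^1(I;H^{-1})$.
\end{lemma}

\begin{proof}
The H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\big\|\big(|x|^{-2}*(f_1f_2)\big)f_3\big\|_{L^2_tL_x^{2d/(d+2)}}\lesssim\|f_1\|_S\|f_2\|_S\|f_3\|_S .
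\]
Take an interval containing $t_0$ on which $\|u\|_S$ is small. The Strichartz inequality \cite{KT}, applied to the difference of the solutions $u(t,x+y)$ and $u(t,x)$, bounds its $S$ norm by $C|y|\|\nabla u(t_0)\|_2$. Hence $\nabla u\in S$ and $\nabla F(u)\in L^2_tL_x^{2d/(d+2)}$, so Duhamel's formula gives $\nabla u\in C_tL^2_x$ on this interval. Any compact subinterval of $I$ is covered in finitely many such steps. By Hardy's inequality, $\||x|^{-2}*|fg|\|_\infty\lesssim\|\nabla f\|_2\|\nabla g\|_2$. Thus $F(u)\in C(I;L^2)$, and $u_t\in C(I;H^{-1})$.
\end{proof}

\subsection{Logarithmic coordinates}
For a radial function $f$ we use the Emden--Fowler substitution
\[
f^\sharp(s):=\sigma^{1/2}e^{as}f(e^s),\qquad s=\log|x|\in\R .
\]
It turns dilations into translations: $(f_h)^\sharp(s)=f^\sharp(s+h)$. In polar coordinates,
\begin{equation}\label{norms}
\langle f,g\rangle=\langle e^sf^\sharp,e^sg^\sharp\rangle,\qquad \big\||x|^{-1}f\big\|_2=\|f^\sharp\|_2,\qquad \|f\|_{2^*}=c_d\|f^\sharp\|_{2^*}.
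\end{equation}
Moreover $(\partial_s-a)f^\sharp=e^s(\partial_rf)^\sharp$. If $f,g\in H^1(\R^d)$ are radial, Hardy's inequality therefore gives $f^\sharp,g^\sharp\in H^1(\R)$, and
\begin{equation}\label{grad}
\langle\nabla f,\nabla g\rangle=\int_\R(\xi^2+a^2)\,\widehat{f^\sharp}(\xi)\,\overline{\widehat{g^\sharp}(\xi)}\,d\xi .
\end{equation}

For a radial density $\rho$ we put
\[
\rho^\flat(s):=\sigma e^{(d-1)s}\rho(e^s),\qquad \|\rho\|_Y:=\|\rho^\flat\|_{3/2}.
\]
Since $(fg)^\flat=e^sf^\sharp g^\sharp$, H\"older's inequality yields
\begin{equation}\label{holder}
\|fg\|_Y\leq\|f\|_2\,\|g^\sharp\|_6 .
\end{equation}

\begin{lemma}[Radial Hartree estimates]\label{hartree}
For radial $\rho_1,\rho_2,f$ and $|h|\leq1$,
\begin{align}
|B(\rho_1,\rho_2)|&\lesssim\|\rho_1\|_Y\|\rho_2\|_Y,\label{B1}\\
\big|B(|f_h|^2-|f|^2,\rho_2)\big|&\lesssim|h|^{2/3}\,\big\||f|^2\big\|_Y\|\rho_2\|_Y.\label{B2}
\end{align}
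\end{lemma}

\begin{proof}
If $x=e^s\omega$ and $y=e^{s'}\omega'$ with $|\omega|=|\omega'|=1$, then $|x-y|^2=2e^{s+s'}(\cosh(s-s')-\omega\cdot\omega')$. Integrating over the angles, we obtain
\[
B(\rho_1,\rho_2)=\int_\R(G*\rho_1^\flat)\,\rho_2^\flat\,ds,\qquad G(s):=c_d\int_{-1}^1\frac{(1-z^2)^{\frac{d-3}2}}{\cosh s-z}\,dz .
\]
We have $(|f_h|^2)^\flat(s)=e^{-h}(|f|^2)^\flat(s+h)$. So $B(|f_h|^2-|f|^2,\rho_2)$ is given by the same formula with $\rho_1=|f|^2$ and with $e^{-h}G(\cdot+h)-G$ in place of $G$. By Young's inequality $L^{3/2}*L^{3/2}\subset L^3$, and since $|e^{-h}-1|\lesssim|h|$, it suffices to show that
\begin{equation}\label{G}
G\in L^{3/2}(\R),\qquad\|G(\cdot+h)-G\|_{3/2}\lesssim|h|^{2/3}.
\end{equation}
As $d\geq3$, the numerator in the integral defining $G$ is at most $1$. Hence, for $s\neq0$,
\[
0\leq G(s)\lesssim\log\frac{\cosh s+1}{\cosh s-1},\qquad
|G'(s)|\lesssim\int_{-1}^1\frac{|\sinh s|\,dz}{(\cosh s-z)^2}=\frac2{|\sinh s|}\leq\frac2{|s|}.
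\]
The first bound gives $G\in L^{3/2}$. Since $G$ is even, the second gives $|G(s+h)-G(s)|\lesssim\big|\log|1+h/s|\big|$. Finally,
\[
\int_\R\big|\log|1+h/s|\big|^{3/2}ds=|h|\int_\R\big|\log|1+1/s|\big|^{3/2}ds\lesssim|h|,
\]
because the last integrand has only logarithmic singularities and decays like $|s|^{-3/2}$. This proves \eqref{G}.
\end{proof}

\section{A finite-difference virial identity}

\begin{lemma}[Virial identity]\label{virial}
Let $u\in C(I;H^1)$ be a solution and let $h\in\R$. Then
\begin{equation}\label{id}
\frac d{dt}J_h(u)=\sinh h\,\Big(2\re\langle\nabla u_h,\nabla u\rangle+\mu P(u)\Big)+R_h(u),
\end{equation}
where
\[
R_h(u):=\frac\mu2\,e^h\,B\big(|u_h|^2-|u|^2,\,|u_h-u|^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{scal}, the functions $u$ and $u_h$ satisfy
\[
i\partial_tu=-\Delta u+\mu V_uu,\qquad i\partial_tu_h=-e^{-2h}\Delta u_h+\mu V_{u_h}u_h .
\]
Both lie in $C(I;H^1)\cap C^1(I;H^{-1})$, so we may differentiate their inner product:
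\begin{align*}
\frac d{dt}\im\langle u_h,u\rangle&=\re\langle u_h,i\partial_tu\rangle-\re\langle i\partial_tu_h,u\rangle\\
&=(1-e^{-2h})\re\langle\nabla u_h,\nabla u\rangle+\mu B\big(|u|^2-|u_h|^2,\re(u_h\bar u)\big).
\end{align*}
Insert $2\re(u_h\bar u)=|u|^2+|u_h|^2-|u_h-u|^2$. As $B$ is symmetric, the last term equals
\[
\frac\mu2\big(P(u)-P(u_h)\big)+e^{-h}R_h(u)=\frac\mu2(1-e^{-2h})P(u)+e^{-h}R_h(u).
\]
Multiplication by $e^h$ gives \eqref{id}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdd}]
Let $w:=e^sf^\sharp$. By \eqref{norms}, $\|w\|_2^2=M(f)$ and
\[
J_h(f)=\im\langle w(\cdot+h),w\rangle=\int_\R\sin(h\xi)\,|\hat w(\xi)|^2\,d\xi .
\]
Therefore
\[
\int_\eta^\eps\frac{J_h(f)}{\sinh h}\,\kappa_\eps(h)\,dh=\int_\R\bigg(\int_\eta^\eps\frac{h\,\kappa_\eps(h)}{\sinh h}\cdot\frac{\sin(h\xi)}h\,dh\bigg)|\hat w(\xi)|^2\,d\xi .
\]
On $(0,\eps]$ the factor $h\kappa_\eps(h)/\sinh h$ is nonnegative, decreasing and at most $2/\eps$. The integrals of $\sin(h\xi)/h$ over intervals are bounded by an absolute constant. By the second mean value theorem, the inner integral is $O(1/\eps)$, uniformly in $\eta$ and $\xi$. For each $\xi$ it converges as $\eta\downarrow0$, and dominated convergence finishes the proof.
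\end{proof}

\section{The truncated kinetic energy}

In this section $0<\eps\leq1$, $f\in H^1(\R^d)$ is radial, $v:=f^\sharp$ and $M:=M(f)$. By \eqref{grad}, the average of the kinetic term in \eqref{id} is
\begin{equation}\label{K}
K_\eps(f):=2\int_0^\eps\re\langle\nabla f_h,\nabla f\rangle\,\kappa_\eps(h)\,dh=\int_\R(\xi^2+a^2)\,m(\eps\xi)\,|\hat v(\xi)|^2\,d\xi,
\end{equation}
where $m(\xi):=\int_\R\cos(h\xi)\kappa_1(h)\,dh$. Positivity of $m$ is an instance of P\'olya's criterion. We need it in a quantitative form.

\begin{lemma}\label{mlem}
For all $\xi\in\R$ we have $(1+|\xi|)^{-4/3}\lesssim m(\xi)\leq1$.
\end{lemma}

\begin{proof}
The function $m$ is even and continuous, and $m\leq m(0)=1$. For $\xi>0$, integration by parts gives
\[
m(\xi)=4\int_0^1(1-h^{1/3})\cos(h\xi)\,dh=\frac43\,\xi^{-4/3}\int_0^\xi\frac{\sin y}{y^{2/3}}\,dy .
\]
The successive arches of $y^{-2/3}\sin y$ alternate in sign and have strictly decreasing areas. So the last integral is positive for every $\xi>0$, and for $\xi\geq2\pi$ it is at least its value at $2\pi$.
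\end{proof}

In particular $0\leq K_\eps(f)\leq\|\nabla f\|_2^2$.

\begin{lemma}[Coercivity]\label{coer}
For $|h|\leq\eps$ we have
\begin{align}
\|f\|_{2^*}+\|v\|_6&\lesssim K_\eps(f)^{1/2},\label{c1}\\
\|v(\cdot+h)-v\|_6&\lesssim\eps^{2/3}K_\eps(f)^{1/2},\label{c2}\\
|R_h(f)|&\lesssim|h|^{2/3}\eps^{2/3}MK_\eps(f).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Since $a\geq\frac12$ and $\eps\leq1$, Lemma \ref{mlem} gives $(\xi^2+a^2)m(\eps\xi)\gtrsim(1+|\xi|)^{2/3}$. Thus $\|v\|_{H^{1/3}(\R)}^2\lesssim K_\eps(f)$. Now \eqref{c1} follows from \eqref{norms} and the embedding $H^{1/3}(\R)\subset L^q(\R)$ for $2\leq q\leq6$.

Estimate \eqref{c2} follows from the embedding $\dot H^{1/3}(\R)\subset L^6(\R)$ and the bound
\[
|\xi|^{2/3}|e^{ih\xi}-1|^2\leq4|\xi|^{2/3}\min(1,|\eps\xi|)^{4/3}\lesssim\eps^{4/3}\xi^2\,m(\eps\xi).
\]

Lastly, \eqref{B2} and \eqref{holder} give
\[
|R_h(f)|\lesssim|h|^{2/3}\,\|f\|_2\|v\|_6\,\|f_h-f\|_2\|v(\cdot+h)-v\|_6 .
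\]
As $\|f_h-f\|_2\lesssim M^{1/2}$, we obtain \eqref{c3} from \eqref{c1} and \eqref{c2}.
\end{proof}

The next lemma is needed only in the focusing case.

\begin{lemma}[Truncated Gagliardo--Nirenberg inequality]\label{tgn}
We have
\[
P(f)\leq\Big(\frac{2M}{M(Q)}+C\eps^{2/3}M\Big)K_\eps(f).
\]
\end{lemma}

\begin{proof}
Let $g:=\int_\R f_h\,\kappa_\eps(h)\,dh\in H^1$. Then $\|g\|_2\leq e^\eps M^{1/2}$ by \eqref{scal}. Also $\widehat{g^\sharp}(\xi)=m(\eps\xi)\hat v(\xi)$, so \eqref{grad} and $m^2\leq m$ give $\|\nabla g\|_2^2\leq K_\eps(f)$. By \eqref{gn},
\[
P(g)\leq e^{2\eps}\frac{2M}{M(Q)}K_\eps(f).
\]
Minkowski's inequality and Lemma \ref{coer} give $\|g^\sharp\|_6\lesssim K_\eps(f)^{1/2}$ and $\|v-g^\sharp\|_6\lesssim\eps^{2/3}K_\eps(f)^{1/2}$. Hence, by \eqref{B1} and \eqref{holder},
\[
|P(f)-P(g)|\leq B\big(|f|^2+|g|^2,\,(|f|+|g|)|f-g|\big)\lesssim\eps^{2/3}MK_\eps(f).
\]
Since $e^{2\eps}-1\lesssim\eps^{2/3}$, the lemma follows.
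\end{proof}

\section{Absence of blowup}

\begin{proof}[Proof of Theorem \ref{mono}]
For the moment let $\eps\in(0,1]$ be arbitrary. By \eqref{c3}, at each time
\begin{equation}\label{rem}
\int_0^\eps\frac{|R_h(u)|}{\sinh h}\,\kappa_\eps(h)\,dh\lesssim\eps^{-1/3}MK_\eps(u)\int_0^\eps h^{-1/3}\,dh\lesssim\eps^{1/3}MK_\eps(u).
\end{equation}
Multiply \eqref{id} by $2\kappa_\eps(h)/\sinh h$ and integrate over $t_1\leq t\leq t_2$ and $\eta\leq h\leq\eps$. Since $u$ is bounded in $H^1$ on $[t_1,t_2]$, estimate \eqref{rem} shows that the right-hand side is absolutely integrable down to $h=0$. Letting $\eta\downarrow0$ and using \eqref{K} and \eqref{rem}, we find
\[
\A_\eps(u(t_2))-\A_\eps(u(t_1))\geq\int_{t_1}^{t_2}\Big(2K_\eps(u)+\mu P(u)-C\eps^{1/3}MK_\eps(u)\Big)\,dt .
\]
If $\mu=+1$ we discard $P(u)\geq0$, and if $\mu=-1$ we apply Lemma \ref{tgn}. In both cases there is a constant $C_0=C_0(d)>0$ such that
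\[
\A_\eps(u(t_2))-\A_\eps(u(t_1))\geq\big(2\delta-C_0\eps^{1/3}M\big)\int_{t_1}^{t_2}K_\eps(u(t))\,dt .
\]
For $\eps=(1+C_0M/\delta)^{-3}$ the factor in front is at least $\delta$. The theorem now follows from \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be the lifespan of $u$ and let $[t_1,t_2]\subset I$. Choose radial functions $\phi_n\in H^1$ of mass $M$ with $\phi_n\to u(t_1)$ in $L^2$, and let $u^{(n)}$ be the maximal-lifespan solutions with $u^{(n)}(t_1)=\phi_n$. By Theorem \ref{lwp} and Lemma \ref{pers}, for large $n$ these are radial solutions of mass $M$ in $C([t_1,t_2];H^1)$, and they converge to $u$ in $C([t_1,t_2];L^2)$. Theorem \ref{mono} and Proposition \ref{bdd} give
\[
\int_{t_1}^{t_2}\|u^{(n)}(t)\|_{2^*}^2\,dt\lesssim\frac M{\delta\eps}\lesssim\frac M\delta\Big(1+\frac M\delta\Big)^3 .
\]
By Fatou's lemma, first in $x$ and then in $t$, the same bound holds for $u$. It does not depend on $t_1$ or $t_2$, so it holds on all of $I$. H\"older's inequality $\|f\|_{6d/(3d-2)}\leq\|f\|_2^{2/3}\|f\|_{2^*}^{1/3}$ then yields
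\[
\|u\|_{S(I)}^6\leq M^2\int_I\|u(t)\|_{2^*}^2\,dt\lesssim\frac{M^3}\delta\Big(1+\frac M\delta\Big)^3 .
\]
Thus $u$ blows up in neither direction. By Theorem \ref{lwp}(ii), $I=\R$ and $u$ scatters as $t\to\pm\infty$. The last display is \eqref{bound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. K. Arora and S. Roudenko, Global behavior of solutions to the focusing generalized Hartree equation, Michigan Math. J. 71 (2022); arXiv:1904.05339.

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{D1} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\geq3$, J. Amer. Math. Soc. 25 (2012), 429--463.

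\bibitem{D2} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, Adv. Math. 285 (2015), 1589--1618.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3D radial focusing cubic NLS, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KTV} R. Killip, T. Tao and M. Visan, The cubic nonlinear Schr\"odinger equation in two dimensions with radial data, J. Eur. Math. Soc. 11 (2009), 1203--1258.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher, Anal. PDE 1 (2008), 229--266.

\bibitem{LS} B. Liu and A. Soffer, The large time asymptotics of nonlinear multichannel Schr\"odinger equations, arXiv:2501.07732.

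\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig and J. Zheng, Global well-posedness and scattering for mass-critical Hartree equation, arXiv:2609.28454.

\bibitem{MXZ1} C. Miao, G. Xu and L. Zhao, The Cauchy problem of the Hartree equation, J. Partial Differential Equations 21 (2008), 22--44.

\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, Global well-posedness and scattering for the mass-critical Hartree equation with radial data, J. Math. Pures Appl. 91 (2009), 49--79.

\bibitem{MXZ2} C. Miao, G. Xu and L. Zhao, On the blow-up phenomenon for the mass-critical focusing Hartree equation in $\R^4$, Colloq. Math. 119 (2010), 23--50.

\bibitem{Sof} A. Soffer, Monotonic local decay estimates, arXiv:1110.6549.

\bibitem{Wang} J. Wang, A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems, arXiv:2611.41180.

\end{thebibliography}

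\end{document}
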